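\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\kh}{K_{hol}}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[The Chern character in holomorphic $K$-theory]{Holomorphic $K$-theory, Symmetric Products, and Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study the Chern character from the holomorphic (or semi-topological) $K$-theory of a complex variety to its morphic cohomology. Cohen and Lima-Filho asserted that it is a rational isomorphism of graded rings for every projective variety. We give a short proof for smooth projective varieties. Unlike the proof of Friedlander and Walker, it does not use motivic cohomology or its comparison with algebraic $K$-theory. We first show, by elementary arguments, that the Chern character is a rational isomorphism for all affine varieties, singular or not, and we then apply Jouanolou's device. Finally we show that the assertion is false for singular projective varieties. It fails for the symmetric square of the projective plane.
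\end{abstract}
\maketitle

\section*{Introduction}

Families of vector bundles on a complex projective variety $X$ are parametrized by spaces of morphisms from $X$ to Grassmannians. Families of algebraic cocycles are parametrized by spaces of morphisms to symmetric products of projective spaces. This paper compares the two.

To be precise, put
$$
Gr=\coprod_{r\ge 0}\varinjlim_N Gr_r(\bc^N),\qquad SP=\coprod_{d\ge 0}\varinjlim_n SP^d(\bp^n).
$$
Let $\ck(X)$ and $\cm(X)$ be the homotopy theoretic group completions of the spaces of algebraic maps $Hol(X,Gr)$ and $Hol(X,SP)$. Their homotopy groups are the holomorphic $K$-groups \cite{CL1,FW2} and the morphic cohomology groups \cite{FL1}:
$$
\pi_q\ck(X)=\kh^{-q}(X),\qquad \pi_q\cm(X)=\bigoplus_{k\ge0}L^kH^{2k-q}(X).
$$
Cohen and Lima-Filho constructed a Chern character relating these groups \cite{CL2}. The main theorem of \cite{CL1} asserts that it is a rational isomorphism of graded rings for every projective variety. That assertion cannot be proved in its stated generality, because it is false (Theorem \ref{T:counter} below). We prove it for all smooth projective varieties.

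\begin{theorem}\label{T:main}
Let $X$ be a smooth projective variety. Then
$$
ch:\kh^{-q}(X)\otimes\bq\la\bigoplus_{k\ge0}L^kH^{2k-q}(X)\otimes\bq
$$
is an isomorphism for every $q\ge0$. These maps are natural in $X$ and form an isomorphism of graded rings.
\end{theorem}

For a colimit of smooth projective varieties, naturality gives an isomorphism of the corresponding inverse systems. The statement for colimits has to be read in this way, since $ch(\co(1))$ has infinitely many nonzero components on $\bp^\infty$.

What is new in Theorem \ref{T:main} is its proof. Friedlander and Walker proved the result in \cite{FW3}, for smooth quasi-projective varieties. They start from the theorem of Bloch and Levine that identifies rational algebraic $K$-theory with higher Chow groups \cite{Bl,Le}. They realize this identification by a map of infinite loop spaces, and then transport it to the semi-topological setting. The transport can now be carried out in the motivic stable homotopy category \cite{He,KP}, but the algebraic comparison theorem is still the input. Our argument does not use that theorem. The only comparison between bundles and cycles that we take as known is the classical one for products of Grassmannians.

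We follow the plan of \cite{CL1}, which is to invert $ch$ by means of a universal $K$-theory class on $SP^d(\bp^n)$. In general no such class exists. It does exist on an affine bundle over $SP^d(\bp^n)$ whose total space is affine, and this suffices for maps out of affine varieties. The spaces $\ck(X)$ and $\cm(X)$ are defined for any quasi-projective $X$ (see section 1), and we obtain the following result, which allows arbitrary singularities.

\begin{theorem}\label{T:affine}
For every affine variety $X$ and every $q\ge 0$, the map $ch:\pi_q\ck(X)\otimes\bq\to\pi_q\cm(X)\otimes\bq$ is an isomorphism.
\end{theorem}

Every projective variety is the base of an affine bundle with affine total space \cite{Jo}. So the assertion of \cite{CL1} always becomes true, additively, on such a bundle. For smooth varieties we return to the base by homotopy invariance, a property of each theory separately. For singular varieties this is impossible.

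\begin{theorem}\label{T:counter}
Let $X=SP^2(\bp^2)$, a normal projective fourfold. Then $ch:\kh^0(X)\otimes\bq\to\bigoplus_kL^kH^{2k}(X)\otimes\bq$ is not surjective.
\end{theorem}

The proof also shows that $\kh^0(X)\to K^0_{top}(X)$ is not rationally surjective for this $X$. This contradicts the computation for symmetric products in \cite[\S3]{CL1}, from which the universal class is obtained there. Our obstruction comes from differential forms. Restrictions of this kind on the Chern classes of bundles over singular varieties go back to Bloch \cite[Appendix A]{Ja}; see also \cite{AK,ACK}.

The plan of the paper is the following. In section 1 we express both theories in terms of algebraic equivalence classes of morphisms and define the Chern character. In section 2 we show that invariant classes in rational $K_0$ descend to the quotient of an affine variety by a finite group. In section 3 we use this to construct the universal class and prove Theorem \ref{T:affine}. Theorem \ref{T:main} is deduced in section 4. Section 5 contains the proof of Theorem \ref{T:counter}, which is not needed for the other results.

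\section{Morphism spaces and the Chern character}

In this section we reduce questions about the homotopy groups of $\ck(X)$ and $\cm(X)$ to questions about Grothendieck groups. The material is essentially known; compare \cite{FW1,FW2}.

Schemes are quasi-compact and separated over $\bc$, and a variety is a reduced quasi-projective scheme. A morphism to $Gr$ or $SP$ means a morphism to a finite union of finite dimensional stages. For a finite polyhedron $P$, let $C(P)$ be the ring of continuous complex valued functions on $P$, and put
$$
X_P=X\times\Spec C(P).
$$
Let $Mor(X,V)$ be the simplicial set whose $k$-simplices are the morphisms $X_{\Delta^k}\to V$. Following \cite{FW1}, we set
$$
\ck(X)=Mor(X,Gr)^+,\qquad \cm(X)=Mor(X,SP)^+
$$
for any variety $X$. Here $+$ denotes group completion, with respect to direct sum (parametrized by the linear isometries operad) and addition of cycles respectively. If $X$ is projective, a morphism $X_P\to V$ is a $C(P)$-point of the scheme of morphisms from $X$ to $V$, that is, a continuous map $P\to Hol(X,V)$. So we recover the spaces of the introduction.

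\begin{definition}
Let $Z$ be a scheme. \emph{Algebraic equivalence} of morphisms $Z\to V$, written $\sim$, is generated by identifying any two fibers of a morphism $Z\times T\to V$, where $T$ is a connected affine variety. We let $K(Z)$ and $M(Z)$ be the Grothendieck groups, tensored with $\bq$, of the monoids of equivalence classes of morphisms $Z\to Gr$ and $Z\to SP$.
\end{definition}

A morphism $Z\to Gr$ is a vector bundle $E$ embedded as a subbundle of a trivial bundle. Its class does not depend on the embedding. Indeed, the family $((1-t)e_0,te_1)$ joins $(e_0,0)$ to $(0,e_1)$ for any two embeddings $e_0,e_1$, including $e_0=e_1$. In particular, if $Z$ is affine then $K(Z)$ is a quotient of $K_0(Z)\otimes\bq$. Equivalent morphisms $Z\to Z'$ induce the same maps on $K$ and on $M$.

\begin{lemma}\label{L:coker}
For a variety $X$ and a finite polyhedron $P$ there is a natural exact sequence
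$$
K(X_{P\times I})\xrightarrow{\ i_0^*-i_1^*\ }K(X_P)\la[P,\ck(X)]\otimes\bq\la0,
$$
and likewise for $M$ and $\cm$. If $P$ is a point, the first map is zero.
\end{lemma}

\begin{proof}
Let $\cn=Mor(X,V)$, where $V$ is $Gr$ or $SP$. If $P$ is the union of subcomplexes $P_1$ and $P_2$, then $C(P)$ is the fiber product of the surjections $C(P_i)\to C(P_1\cap P_2)$. So $X_P$ is the pushout of the corresponding closed immersions \cite{Fe}. It follows that simplicial maps $P\to\cn$ are the same as morphisms $X_P\to V$. Since a simplex retracts onto each horn, $\cn$ is a Kan complex. Thus $[P,\cn]$ is the set of morphisms $X_P\to V$ modulo the homotopies $X_{P\times I}\to V$.

Algebraically equivalent morphisms are homotopic, as one sees by choosing a path in $T(\bc)$. If $P$ is a point the converse holds, because a homotopy is defined over a finitely generated subalgebra of $C(I)$, whose spectrum is a connected affine variety.

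It remains to show that $[P,\cn^+]$ is the Grothendieck group of $[P,\cn]$. Let $\cn_\infty$ be the filtered homotopy colimit of the translations of $\cn$ by its points. By the group completion theorem, $\cn_\infty\to\cn^+$ is acyclic (see \cite[\S3]{BEHKSY} for this form of \cite{MS}). It is therefore a weak equivalence if the fundamental groups of $\cn_\infty$ are abelian.

For a point $x$ of $\cn$, the loop at $x+x$ that interchanges the summands is null-homotopic. For $SP$ this is clear. For $Gr$ it holds because the interchange is part of an action of the connected group $U(2)$ on $E\oplus E$. Hence for loops $\alpha,\beta$ at $x$, the loop $\alpha+x$ is homotopic to $x+\alpha$, which commutes with $\beta+x$. So the fundamental groups of $\cn_\infty$ are abelian.

As $P$ is finite, $[P,\cn^+]$ is thus obtained from $[P,\cn]$ by inverting the constant maps. Since it is a group, it is the Grothendieck group.
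\end{proof}

We next recall three results of Friedlander and Lawson.

\smallskip
\noindent{\bf 1.}\ For normal projective $X$, the space $\cm(X)$ is a weak product of spaces $\cz^k(X)$ with $\pi_q\cz^k(X)=L^kH^{2k-q}(X)$, and there are cup product pairings $\cz^k(X)\wedge\cz^l(X)\to\cz^{k+l}(X)$ \cite{FL1}. The splitting and the pairings are constructed from morphisms between Chow varieties of projective spaces. They therefore commute with composition by a continuous family $u:P\to Hol(X,V)$, where $V$ is smooth and projective. So $u^*:M(V)\to[P,\cm(X)]\otimes\bq$ is a ring homomorphism.

\smallskip
\noindent{\bf 2.}\ Let $p_k\in H^{2k}(SP^d(\bp^n);\bq)$ be the class that pulls back to $h_1^k+\dots+h_d^k$ on $(\bp^n)^d$, where the $h_i$ are the hyperplane classes. For a variety $V$ define
$$
\phi:M(V)\la H^{ev}(V;\bq),\qquad\phi[f]=\sum_kf^*p_k .
$$
For normal projective $V$ this is the natural map from morphic to singular cohomology, and it is a ring homomorphism \cite{FL1}.

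\smallskip
\noindent{\bf 3.}\ (Duality \cite{FL2}.) If $X$ is smooth, connected and projective of dimension $m$, then taking graphs gives a weak equivalence
\begin{equation}\label{E:duality}
Mor\Big(X,\coprod_dSP^d(\bp^n)\Big)^+\ \simeq\ \cz_m(X\times\bp^n),
\end{equation}
where the right side is the topological group of algebraic $m$-cycles.

\smallskip
Let $V$ be a product of Grassmannians. On $V\times\bp^n$, cycles modulo algebraic equivalence coincide with homology, and the graph of $f$ has class $\sum_k f^*p_k\times h^{n-k}$. So \eqref{E:duality} shows that $\phi:M(V)\to H^{ev}(V;\bq)$ is an isomorphism.

\begin{definition}
If $f:Z\to Gr_r(\bc^N)$ is a morphism and $U$ is the tautological bundle, put
$$
ch(f^*U)=f^*\phi^{-1}(ch_{top}U)\in M(Z).
$$
\end{definition}

Since $\phi$ is injective on products of Grassmannians, this is independent of $N$ and additive in direct sums. It therefore defines a natural homomorphism $ch:K(Z)\to M(Z)$, and $\phi\circ ch=ch_{top}$ on varieties. By Lemma \ref{L:coker} we get maps
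$$
ch:[P,\ck(X)]\otimes\bq\la[P,\cm(X)]\otimes\bq.
$$
The Chern character on $\pi_q$ is obtained by taking $P=S^q$ and passing to the kernels of restriction to the base point.

For projective $X$, this map is determined by two properties: it lifts $ch_{top}$, and $ch(u^*\eta)=u^*ch(\eta)$ for families $u$ of morphisms to Grassmannians. The Chern character of \cite{CL1,CL2} lifts $ch_{top}$ and is induced by a map of representing spaces, so it agrees with ours.

\begin{proposition}\label{P:ring}
For smooth projective $X$, the Chern character is a homomorphism of graded rings.
\end{proposition}

\begin{proof}
We may assume that $X$ and $P$ are connected. Two families of embedded bundles parametrized by $P$ have the form $u^*U_1$ and $u^*U_2$, where $u:P\to Hol(X,V)$ and $V$ is a product of two Grassmannians. In $M(V)$ we have $ch(U_1\otimes U_2)=ch(U_1)\,ch(U_2)$, since this holds after applying $\phi$. Applying $u^*$, we see that $ch$ is multiplicative on $[P,\ck(X)]\otimes\bq$. It clearly preserves the unit. The products $\pi_p\times\pi_q\to\pi_{p+q}$ are detected on $P=S^p\times S^q$, because pullback along $S^p\times S^q\to S^{p+q}$ is injective on maps to a loop space. (If $p$ or $q$ is zero, use the other sphere alone.)
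\end{proof}

\section{The Grothendieck group of an affine quotient}

This section is devoted to the following theorem. It will produce the vector bundles that we need on symmetric products.

\begin{theorem}\label{T:descent}
Let a finite group $G$ act on a finitely generated commutative $\bc$-algebra $A$, and let $B=A^G$. Then
$$
K_0(B)\otimes\bq\la(K_0(A)\otimes\bq)^G
$$
is surjective.
\end{theorem}

We use only the classical properties of $K_0$ and of Bass's functor $K_{-1}$; see \cite[\S2]{Co}. Both functors are defined on rings without unit, and both are unchanged by nilpotent extensions. All corner embeddings $J\to M_r(J)$ induce the same isomorphism, and a block sum of homomorphisms induces the sum of the induced maps. Finally, an ideal $J\subset R$ gives a natural exact sequence
\begin{equation}\label{E:bass}
K_0(J)\la K_0(R)\la K_0(R/J)\xrightarrow{\ \partial\ }K_{-1}(J).
\end{equation}

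The idea, familiar from proofs of finite descent in rational motivic theories \cite{CD}, is to combine a generic transfer with Noetherian induction. Put $N=|G|$.

\begin{lemma}\label{L:transfer}
Suppose that $A$ is reduced and nonzero. Then there are a nonzero $f\in B$ and homomorphisms $t:K_i(f^2A)\to K_i(fB)$, for $i=0,-1$, with the following properties. All unnamed maps are induced by inclusions.
\begin{enumerate}
\item The composition $K_i(f^2B)\to K_i(f^2A)\xrightarrow{t}K_i(fB)$ is $N$ times the natural map.
\item The composition $K_i(f^2A)\xrightarrow{t}K_i(fB)\to K_i(fA)$ is $\sum_{g\in G}g$ followed by the natural map.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime of $B$, and put $k=B_{\mathfrak p}$ and $L=A_{\mathfrak p}$. Then $k$ is a field, $L$ is a reduced finite $k$-algebra, and $L^G=k$. So $L$ is a product of Galois extensions of $k$, permuted transitively by $G$. For each factor $F$, the set $\mathrm{Hom}_k(L,F)$ of algebra maps has $\dim_kL$ elements, and $G$ acts on it transitively. Put $s=N/\dim_kL$.

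Consider two representations $L\to M_N(L)$. The first is $\delta(a)=\diag(ga)_{g\in G}$. The second, $\rho$, is the sum of $s$ copies of the regular representation of $L$ over $k$, and takes values in $M_N(k)$. Over each factor $F$, both are the sum of all the characters $L\to F$, each taken $s$ times. Hence $\rho=w\delta w^{-1}$ for some $w\in GL_N(L)$.

Since $A$ is a finite $B$-module, there is an $f\in B\setminus\mathfrak p$ such that $w$ comes from $GL_N(A_f)$ and $\rho=w\delta w^{-1}$ maps $A_f$ to $M_N(B_f)$. After replacing $f$ by a power, the entries of $fw$ and $fw^{-1}$ come from $A$, and those of $f\rho(a)$, for $a\in A$, come from $B$. As $A$ is reduced, $fA$ embeds in $A_f$. Thus $\rho$ restricts to a ring homomorphism
$$
\rho:f^2A\la M_N(fB),
$$
and we let $t$ be the induced map. Property (1) holds because $\rho(b)$ is the scalar matrix $b$ for $b\in B$.

For (2) we use a standard matrix trick. Conjugating $\delta$ by $\diag(1,w)$ gives a ring homomorphism
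$$
M_2(f^2A)\la M_{2N}(fA),\qquad
\begin{pmatrix}a&b\\ c&d\end{pmatrix}\longmapsto
\begin{pmatrix}\delta(a)&\delta(b)w^{-1}\\ w\delta(c)&\rho(d)\end{pmatrix}.
$$
Its restrictions to the two corners are $\delta$ and $\rho$. So these induce the same map $K_i(f^2A)\to K_i(fA)$, and $\delta$ induces $\sum_gg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:descent}]
All groups in this proof are tensored with $\bq$. Since taking invariants is exact, we may assume that $A$ is reduced. We may also assume that it is nonzero. Choose $f$ as in Lemma \ref{L:transfer}. By Noetherian induction on $\Spec B$, we may assume the theorem for $A/f^2A$, whose ring of invariants is $B/f^2B$.

Let $x\in K_0(A)^G$. Its image in $K_0(A/f^2A)$ comes from some $y\in K_0(B/f^2B)$. The class $\partial y\in K_{-1}(f^2B)$ vanishes in $K_{-1}(f^2A)$, because $x$ is defined over $A$. By (1), it vanishes in $K_{-1}(fB)$. By \eqref{E:bass}, the image of $y$ in $K_0(B/fB)$ therefore lifts to a class $\tilde y\in K_0(B)$. Since $K_0(B/f^2B)\cong K_0(B/fB)$, the class $\tilde y$ lifts $y$ itself.

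Subtracting the image of $\tilde y$ from $x$, we may assume that $x$ vanishes in $K_0(A/f^2A)$. Then $x$ comes from some $z\in K_0(f^2A)$. By (2), the image of $t(z)$ under $K_0(fB)\to K_0(B)\to K_0(A)$ is $\sum_ggx=Nx$.
\end{proof}

\section{The Chern character for affine varieties}

Our aim in this section is to prove the following.

\begin{theorem}\label{T:zero}
For every affine scheme $Z$, the map $ch:K(Z)\to M(Z)$ is an isomorphism.
\end{theorem}

We note first that this implies Theorem \ref{T:affine}. If $X$ is affine, then so are $X_P$ and $X_{P\times I}$. By Lemma \ref{L:coker}, $ch$ is then an isomorphism on $[P,\ck(X)]\otimes\bq$ for every $P$, and we take $P$ to be a sphere and a point.

For a variety $W$, let $\tilde W\to W$ denote a torsor under a vector bundle such that $\tilde W$ is affine. Such torsors exist by Jouanolou's lemma \cite[1.5]{Jo}. Over an affine scheme they are trivial. So a morphism from an affine scheme $Z$ to $W$ lifts to $\tilde W$, and any two lifts are joined by a line. Applying this to $Z\times T$ as well, we see that \emph{lifts of equivalent morphisms are equivalent}.

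Let $S=SP^d(\bp^n)$, and write $\iota:\tilde S\to S$ for the projection. Suppose that $S$ is presented as a quotient $Y/G$ by a finite group. Then $\tilde Y=Y\times_S\tilde S$ is affine. Since $\iota$ is locally a product, the projection $\pi:\tilde Y\to\tilde S$ is the quotient by $G$. For a morphism $c:\tilde Y\to SP$, the sum $\sum_gc\circ g$ descends to a morphism
$$
\nu(c):\tilde S\la SP.
$$
The operation $\nu$ is additive, preserves algebraic equivalence, and takes constants to constants. Moreover $\nu(c\circ\pi)=|G|\,c$ for $c:\tilde S\to SP$. In particular $\pi^*:M(\tilde S)\to M(\tilde Y)$ is injective.

We can now construct the universal class.

\begin{lemma}\label{L:tau}
There is a class $\tau\in K(\tilde S)$ with $ch(\tau)=[\iota]\in M(\tilde S)$.
\end{lemma}

\begin{proof}
Take $Y=(\bp^n)^d$ and $G=\Sigma_d$. The classes $ch_{top}\co(-j)=e^{-jh}$, for $0\le j\le n$, span $H^{ev}(\bp^n;\bq)\cong M(\bp^n)$. So some rational combination $\lambda$ of the bundles $\co(-j)$ has $ch(\lambda)=[id]$. Let $pr_i:\tilde Y\to\bp^n$ be the projections. The class $\sum_ipr_i^*\lambda\in K_0(\tilde Y)\otimes\bq$ is invariant, so by Theorem \ref{T:descent} it equals $\pi^*\tau$ for some $\tau$. Then
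$$
\pi^*ch(\tau)=\sum_i[pr_i]=\pi^*[\iota],
$$
and $\pi^*$ is injective.
\end{proof}

We do not need to know that $\tau$ is unique, or that it is compatible with addition of cycles. The next lemma is used instead.

\begin{lemma}\label{L:complement}
Let $Z$ be affine and let $c:Z\to SP^d(\bp^n)$ be a morphism. Then there is a $c':Z\to SP$ such that $c+c'$ is equivalent to a constant.
\end{lemma}

\begin{proof}
We first treat a morphism $g:Z\to\bp^1$, working within the symmetric products of $\bp^1$. Regard $SP^m(\bp^1)$ as the projective space of forms of degree $m$ in $x,y$, so that addition of cycles is multiplication of forms. Since $Z$ is affine, the inverse of $g^*\co(-1)$ embeds in a trivial bundle. It therefore equals $g'^*\co(-1)$ for some $g':Z\to SP^m(\bp^1)$. The tautological line bundle of $g+g'$ is trivial, so $g+g'$ is given by a nowhere vanishing form $F$ of degree $m+1$ with coefficients in $\co(Z)$. The form
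$$
(1-t)\,yF+t\,x^{m+2}
$$
vanishes nowhere on $Z\times\mathbb A^1$. Thus $g$ is a summand of a morphism that is equivalent to a constant.

In general $c$ lifts to $\tilde S$, so we may assume that $c=\iota$. Let $\sigma:(\bp^1)^n\to SP^n(\bp^1)=\bp^n$ be the quotient map. It presents $S$ as the quotient of $Y=(\bp^1)^{nd}$ by the wreath product $G=\Sigma_n\wr\Sigma_d$, and
$$
\iota\circ\pi=\sum_{i=1}^d\sigma(g_{i1},\dots,g_{in}),
$$
where the $g_{ij}:\tilde Y\to\bp^1$ are the projections. By the first case, $g_{ij}$ is a summand of a family $\gamma_{ij}$ of cycles on $\bp^1$ that is equivalent to a constant. Extend $\sigma$ additively in each variable to morphisms
$$
SP^{m_1}(\bp^1)\times\dots\times SP^{m_n}(\bp^1)\la SP^{m_1\cdots m_n}(\bp^n).
$$
Then $\sum_i\sigma(\gamma_{i1},\dots,\gamma_{in})$ is equivalent to a constant and has the form $\iota\circ\pi+c''$. Applying $\nu$, we find that $|G|\,\iota+\nu(c'')$ is equivalent to a constant.
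\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Both functors take finite disjoint unions to direct sums. We may therefore assume that the finitely many morphisms in question have constant rank or degree.

A morphism $c:Z\to S$ lifts to $\tilde c:Z\to\tilde S$, and $ch(\tilde c^*\tau)=[c]$ by Lemma \ref{L:tau}. So $ch$ is surjective.

Now let $\xi\in K(Z)$ satisfy $ch(\xi)=0$. Write $\xi=u^*\eta$, where $u:Z\to V$ is a morphism to a product of two Grassmannians and $\eta$ is a rational combination of the tautological bundles. After multiplying $\xi$ and $\eta$ by a positive integer, we can find $a,b:V\to SP$ and $c:Z\to SP$ with
$$
ch(\eta)=[a]-[b],\qquad a\circ u+c\ \sim\ b\circ u+c.
$$
By Lemma \ref{L:complement} we may take $c$ to be constant. Adding this constant to $a$ and $b$, we may assume that $a\circ u\sim b\circ u$. This equivalence takes place in some $S=SP^d(\bp^n)$, which we take large enough to receive $a$ and $b$.

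Choose lifts $\tilde u:Z\to\tilde V$ and $\tilde a,\tilde b:\tilde V\to\tilde S$, and put
$$
\eta'=\tilde a^*\tau-\tilde b^*\tau\in K(\tilde V).
$$
Since $\tilde a\circ\tilde u\sim\tilde b\circ\tilde u$, we have $\tilde u^*\eta'=0$. By Lemma \ref{L:tau}, $\eta'$ has the same Chern character as the pullback of $\eta$ to $\tilde V$. But $ch$ is injective on $K(\tilde V)$. Indeed, this group is a quotient of $K_0(\tilde V)\otimes\bq\cong K_0(V)\otimes\bq$, which $ch_{top}$ maps isomorphically to $H^{ev}(V;\bq)\cong H^{ev}(\tilde V;\bq)$. So $\eta'$ is the pullback of $\eta$, and $\xi=\tilde u^*\eta'=0$.
\end{proof}

\section{Homotopy invariance and smooth projective varieties}

In this section we deduce Theorem \ref{T:main} from Theorem \ref{T:affine}. Let $X$ be a smooth connected projective variety, and let $p:\tilde X\to X$ be a torsor as in section 3. We need the following known properties of the two theories.

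\begin{proposition}\label{P:invariance}
The map $p^*:\pi_q\ck(X)\to\pi_q\ck(\tilde X)$ is bijective, and the map $p^*:\pi_q\cm(X)\to\pi_q\cm(\tilde X)$ is injective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may work with one component of $X$ at a time. Consider the commutative square
$$
\begin{CD}
\pi_q\ck(X)\otimes\bq @>ch>> \pi_q\cm(X)\otimes\bq\\
@Vp^*V\cong V @VVp^*V\\
\pi_q\ck(\tilde X)\otimes\bq @>ch>\cong> \pi_q\cm(\tilde X)\otimes\bq .
\end{CD}
$$
The bottom map is an isomorphism by Theorem \ref{T:affine}. So the right map is surjective as well as injective, and the top map is an isomorphism. It respects products by Proposition \ref{P:ring}.
\end{proof}

For completeness we derive Proposition \ref{P:invariance} from the standard properties of algebraic $K$-theory and of cycle spaces. For a presheaf $F$ on quasi-projective schemes, let $F(\Delta^k_{top})$ be the filtered colimit of $F(T)$ over all continuous maps $\Delta^k\to T(\bc)$. The next lemma is a simple case of the recognition principle of Friedlander and Walker \cite{FW3}.

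\begin{lemma}\label{L:recog}
If a presheaf of abelian groups $F$ vanishes on smooth schemes, then the complex $F(\Delta^\bullet_{top})$ is acyclic.
\end{lemma}

\begin{proof}
Call a presheaf \emph{negligible} if each section over any $T$ vanishes after pullback along some projective surjection $T'\to T$. By resolution of singularities, $F$ is negligible. We prove the lemma for all negligible presheaves.

The functor $F\mapsto F(\Delta^\bullet_{top})$ is exact and preserves sums. It takes the free presheaf $\bz[T]$ represented by $T$ to the singular chain complex of $T(\bc)$. For a projective surjection $T'\to T$, the cokernel $Q$ of $\bz[T']\to\bz[T]$ is negligible, and is resolved by
$$
\cdots\la\bz[T'\times_TT']\la\bz[T']\la\bz[T].
$$
So $Q(\Delta^\bullet_{top})$ is acyclic, by cohomological descent for proper surjections \cite[5.3]{De}. Any negligible $F$ is a quotient of a direct sum of such presheaves $Q$, and the kernel $F'$ is again negligible. Thus $H_i(F(\Delta^\bullet_{top}))\cong H_{i-1}(F'(\Delta^\bullet_{top}))$, and we conclude by induction on $i$.
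\end{proof}

\begin{proof}[Proof of Proposition \ref{P:invariance}]
For any variety $W$, the Grassmannian model of algebraic $K$-theory gives a natural weak equivalence
$$
\ck(W)\simeq|k\mapsto K_{alg}(W\times\Delta^k_{top})|,
$$
where $K_{alg}$ is Quillen's $K$-theory space; see \cite{GW} and \cite[\S1]{FW1}. Hence there is a natural first quadrant spectral sequence
$$
H_i\big(K_j(W\times\Delta^\bullet_{top})\big)\Longrightarrow\pi_{i+j}\ck(W).
$$
For smooth $T$, the map $K_j(X\times T)\to K_j(\tilde X\times T)$ is an isomorphism by Quillen's homotopy property \cite[\S7, 4.1]{Qu}. Lemma \ref{L:recog}, applied to its kernel and cokernel as presheaves in $T$, shows that $p^*$ is an isomorphism of spectral sequences. This proves the first assertion.

For the second, write $\cm_n(W)=Mor(W,\coprod_dSP^d(\bp^n))^+$, so that $\cm(W)$ is the colimit of the $\cm_n(W)$. For smooth connected $W$, taking graphs defines a map
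$$
\Gamma:\cm_n(W)\la\cz_{\dim W}(W\times\bp^n);
$$
compare \cite{Fr}. Here the group of cycles on an open variety is topologized as a quotient of the group of cycles on a projective closure. To see that the graphs of a family $W\times T\to SP^d(\bp^n)$ vary continuously, choose a projective surjection $T'\to T$ over which they are the restrictions of an algebraic family of cycles on the closure, and note that $T'(\bc)\to T(\bc)$ is a quotient map.

The map $\Gamma$ commutes with flat pullback along $p$. On cycle spaces, flat pullback along an affine bundle is a weak equivalence \cite[\S2]{FG}. For $W=X$, the map $\Gamma$ is the weak equivalence \eqref{E:duality}. So the composition
$$
\cm_n(X)\xrightarrow{\ p^*\ }\cm_n(\tilde X)\xrightarrow{\ \Gamma\ }\cz_{\dim\tilde X}(\tilde X\times\bp^n)
$$
is a weak equivalence. Hence $p^*$ is injective on homotopy groups for each $n$, and so also in the colimit.
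\end{proof}

\section{Vector bundles on the symmetric square of the plane}

We conclude by showing that smoothness cannot be dropped from Theorem \ref{T:main}. Let $Y=\bp^2\times\bp^2$, and let $\pi:Y\to X=SP^2(\bp^2)$ be the quotient map.

\begin{proposition}\label{P:obstruction}
The class $p_2\in H^4(X;\bq)$ is not a rational linear combination of the classes $ch_2(E)$ of algebraic vector bundles $E$ on $X$.
\end{proposition}

This implies Theorem \ref{T:counter}. Indeed, the identity map of $X$ defines a class in $M(X)$ whose image under $\phi$ has component $p_2$ in degree four. Since $\phi\circ ch=ch_{top}$, this class is not in the image of $ch$.

\begin{proof}
Let $\delta:\bp^2\to Y$ be the diagonal, and consider the map
$$
\epsilon:\delta^*\Omega^1_Y=\Omega^1_{\bp^2}\oplus\Omega^1_{\bp^2}\la\Omega^1_{\bp^2},\qquad\epsilon(\alpha,\beta)=\alpha-\beta .
$$
Restriction to the diagonal, followed by the exterior powers of $\epsilon$, gives a ring homomorphism
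$$
\epsilon_*:H^{ev}(Y;\bc)=\bigoplus_kH^k(Y,\Omega^k_Y)\la\bigoplus_kH^k(\bp^2,\Omega^k_{\bp^2})=H^{ev}(\bp^2;\bc).
$$
It satisfies $\epsilon_*(h_1)=h$ and $\epsilon_*(h_2)=-h$. Hence
$$
\epsilon_*(\pi^*p_2)=\epsilon_*(h_1^2+h_2^2)=2h^2\ne0 .
$$

Now let $E$ be a vector bundle on $X$. The transition matrices $g_{ij}$ of $\pi^*E$ can be chosen to be pulled back from $X$. Their entries are then symmetric functions, so $\epsilon(dg_{ij})=0$ along the diagonal. Up to a nonzero constant, $ch_2(\pi^*E)\in H^2(Y,\Omega^2_Y)$ is the trace of the square of the Atiyah class, which is represented by the cocycle $g_{ij}^{-1}dg_{ij}$ \cite{At}. Therefore $\epsilon_*(\pi^*ch_2(E))=0$ for every $E$, and the proposition follows.
\end{proof}

Adding base points gives a morphism $SP^2(\bp^2)\to SP^d(\bp^n)$, for $d,n\ge2$, which pulls $p_2$ back to $p_2$. So the Chern character fails to be surjective for all of these symmetric products. In particular the class $\tau$ of Lemma \ref{L:tau} does not come from $S$, and Theorem \ref{T:descent} has no analogue for projective varieties.

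\end{document}
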